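\documentclass[a4paper,10pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathcal{X}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\track}{\mathcal{T}}
\newcommand{\chan}{\widetilde{\mathcal{R}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{A pathwise proof of the single-molecule limit in reaction network models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
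\maketitle

\begin{abstract}
Cappelletti and Rempala showed that, in a stochastic reaction network of large volume, a tracked molecule behaves as a Markov chain whose rates are read off the deterministic solution, and that independent copies of this chain reproduce the concentrations of the network. We give short proofs of these limit theorems. For the first, we note that the jump times of the molecule satisfy a triangular system of equations, which the intermediate value theorem solves for all nearby rates. This yields convergence both in the Skorokhod topology and at fixed times, with no moment estimate and no tightness argument. For the second, we note that the deterministic solution satisfies the forward equation of the limiting molecule, so that only a law of large numbers for independent variables remains. We also obtain an error bound that is exponential in the volume, and the exact condition on the initial state for convergence in mean.
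\end{abstract}

\section{Introduction}

Many questions about a reacting system concern one of its members: how often a given person is infected during an epidemic, or how long a given enzyme stays bound. Species counts do not answer such questions, but in a large system their deterministic limit carries enough information to do so. Consider for instance the $SIS$ model
\begin{equation}\label{eq:SIS}
 S+I\longrightarrow 2I,\qquad I\longrightarrow S,
\end{equation}
with $V$ individuals and mass-action rate constants $\beta/V$ and $\kappa$. As $V$ grows, the infected fraction approaches the solution of
\begin{equation}\label{eq:SISode}
 \dot Z_I=\beta Z_I(1-Z_I)-\kappa Z_I .
\end{equation}
One then expects a single individual to be infected at rate $\beta Z_I(t)$ and to recover at rate $\kappa$. This point of view underlies dynamical survival analysis \cite{KCKR}.

Cappelletti and Rempala \cite{CR} established the approximation for general networks. They drive the tracked molecule and its candidate limit by the same Poisson processes, and prove convergence at fixed times \cite[Theorem 5.2]{CR} and convergence in probability in the Skorokhod space \cite[Theorem 5.3]{CR}. They also prove that a sum of independent limiting molecules approximates the species counts \cite[Theorem 5.5]{CR}. The first result comes from a Gronwall estimate for truncated processes. The second adds a relative compactness argument and a criterion for convergence in probability. The third needs a further Gronwall estimate, with five error terms.

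In this paper we derive the three results from two observations, both visible in \eqref{eq:SIS}. First, the limiting individual is infected when the integral of $\beta Z_I$ reaches a point of a Poisson process. Each later jump time solves a similar scalar equation that involves only the earlier ones. If the rates are slightly perturbed, these equations can be solved again one after the other. The perturbed individual therefore makes \emph{the same jumps at nearly the same times}, and this is precisely Skorokhod convergence. Second, the probability $q$ that the limiting individual is infected satisfies $\dot q=\beta Z_I(1-q)-\kappa q$, and by \eqref{eq:SISode} this linear equation is solved by $q=Z_I$. The average of independent individuals thus has the right mean, and it never has to be compared directly with the interacting system.

The closest earlier result besides \cite{CR} is due to Darling and Norris \cite[Theorem 4.4]{DN}; see also \cite{BL,BH}. For each volume they construct a coupling that keeps an individual equal to its approximation for as long as possible. This gives convergence in law, but it does not give convergence in probability for the prescribed coupling of \cite{CR}. Both of our observations have precedents. Continuity of random time changes is a classical theme \cite{Helland}, \cite[Chapter 6]{EK}, and jump times are passed to the limit one at a time in the study of hybrid limits \cite{Bortolussi}. That a small change of rates shifts the jumps without reordering them is the basis of pathwise sensitivity analysis \cite{SRK}. The second observation is the consistency property of nonlinear Markov processes \cite{Sznitman}. Our contribution is to show that these elementary ideas suffice for the theorems of \cite{CR}.

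Two differences from \cite{CR} should be pointed out. The convergence in mean in \cite[Theorem 5.5]{CR} requires an integrability hypothesis that is missing from its statement; we prove it under a necessary and sufficient one (Remark~\ref{rem:UI}). Also, the appendix of \cite{CR} supplements the limit theorems with error estimates. We improve the order of the estimate for the aggregate, but do not reprove the one for a single molecule (Remark~\ref{rem:rate}).

Sections~\ref{sec:background} and~\ref{sec:cs} recall the model and its classical scaling, and Section~\ref{sec:status} describes the tracked molecule. The theorems are stated in Section~\ref{sec:results} and proved in Appendix~\ref{sec:proofs}.

\section{Background definitions}\label{sec:background}

\subsection{Notation}

We write $\|\cdot\|$ for the maximum norm. Inequalities between vectors and the integer part $\floor{\cdot}$ are understood componentwise. The elements of a finite set $E$ are identified with the canonical basis of $\RR^{E}$, so distinct elements are at distance $1$.

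A time $T>0$ is fixed throughout. The Skorokhod space $D_E[0,T]$ consists of the \emph{step paths}, that is, the right-continuous functions $[0,T]\to E$ with finitely many jumps. Its $J_1$ topology is induced by
\[
 \rho(w,w')=\inf_\phi\ \max\Big\{\sup_{t\le T}|\phi(t)-t|,\ \sup_{t\le T}\|w(t)-w'(\phi(t))\|\Big\},
\]
where $\phi$ ranges over the increasing homeomorphisms of $[0,T]$.

\subsection{Stochastic reaction networks}

A reaction network consists of a set $\Sp$ of $d$ species and a finite set $\Rc$ of reactions $y\to y'$, with $y,y'\in\ZZ^d_{\ge0}$. For each volume $V\in\ZZ_{\ge1}$ and each reaction we are given a rate function $\lambda^V_{y\to y'}\colon\ZZ^d_{\ge0}\to\RR_{\ge0}$, which vanishes at $x$ unless $x\ge y$. The species counts form a continuous-time Markov chain $X^V$, in which the reaction $y\to y'$ occurs at rate $\lambda^V_{y\to y'}(x)$ and moves the state from $x$ to $x+y'-y$.

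\section{Classical scaling}\label{sec:cs}

\begin{assumption}\label{ass:scaling}
For every reaction there is a locally Lipschitz function $\lambda_{y\to y'}\colon\RR^d_{\ge0}\to\RR_{\ge0}$ such that $\lambda^V_{y\to y'}(\floor{Vz})/V\to\lambda_{y\to y'}(z)$ as $V\to\infty$, uniformly on compact subsets of $\RR^d_{\ge0}$. Moreover, $X^V(0)/V$ converges in probability to a constant $z^*\in\RR^d_{>0}$, and the solution of
\begin{equation}\label{eq:ode}
 \dot Z(t)=\sum_{y\to y'\in\Rc}(y'-y)\lambda_{y\to y'}(Z(t)),\qquad Z(0)=z^*,
\end{equation}
exists on $[0,T]$.
\end{assumption}

Since $z^*$ is constant, convergence of $X^V(0)/V$ in distribution is an equivalent requirement. Our starting point, as in \cite{CR}, is Kurtz's law of large numbers \cite{Kurtz}; see \cite[Theorems 4.1 and 4.2]{DN} for quantitative versions.

\begin{theorem}[Kurtz]\label{thm:kurtz}
Under Assumption~\ref{ass:scaling}, for every $\varepsilon>0$,
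\[
 p^{V,\varepsilon}:=P\Big(\sup_{t\le T}\|X^V(t)/V-Z(t)\|>\varepsilon\Big)\longrightarrow0\qquad\text{as }V\to\infty .
\]
\end{theorem}

\section{Molecular status}\label{sec:status}

We recall the tracking model of \cite{CR}. The molecule has a \emph{status} in a finite set $\track$. One status, $\Delta$, stands for degradation and is absorbing. Every other status $\tau$ belongs to a species $\sigma(\tau)\in\Sp$, and several statuses may belong to the same species. When $y\to y'$ occurs in state $x$, a molecule of status $\tau\neq\Delta$ is among the reactants with probability
\[
 \theta_y(\tau,x)=\begin{cases} y_{\sigma(\tau)}/x_{\sigma(\tau)}&\text{if }x_{\sigma(\tau)}\ge y_{\sigma(\tau)}\ge1,\\ 0&\text{otherwise.}\end{cases}
\]
In that case its new status is $\tau'$ with probability $p_{y\to y'}(\tau,\tau')$. Here $p_{y\to y'}(\tau,\cdot)$ is a probability distribution on $\track$ if $y_{\sigma(\tau)}\ge1$, and is zero otherwise.

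\begin{example}\label{ex:SIS}
For \eqref{eq:SIS}, take $\track=\{\widetilde S,\widetilde I,\Delta\}$ with $\sigma(\widetilde S)=S$ and $\sigma(\widetilde I)=I$. The non-zero transformation probabilities are $p_{S+I\to2I}(\widetilde S,\widetilde I)=p_{S+I\to2I}(\widetilde I,\widetilde I)=p_{I\to S}(\widetilde I,\widetilde S)=1$.
\end{example}

\subsection{Representation by Poisson processes}

A \emph{channel} is a triple $r=(y\to y',\tau,\tau')$ with $\tau\notin\{\Delta,\tau'\}$ and $p_{y\to y'}(\tau,\tau')>0$. Triples with $\tau=\tau'$ are left out because they do not move the molecule. We write $r^-=\tau$ and $r^+=\tau'$, and denote the set of channels by $\chan$. While the molecule has status $r^-$, the channel $r$ fires at rate
\[
 a^V_r(t)=p_{y\to y'}(\tau,\tau')\,\theta_y(\tau,X^V(t))\,\lambda^V_{y\to y'}(X^V(t)).
\]
Let $(N_r)_{r\in\chan}$ be independent unit-rate Poisson processes, independent of the initial status $Y(0)$. Neither $(N_r)$ nor $Y(0)$ depends on $V$. The status $Y^V$ of the tracked molecule is the step path that satisfies
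\begin{equation}\label{eq:YV}
 Y^V(t)=Y(0)+\sum_{r\in\chan}(r^+-r^-)\,N_r\Big(\int_0^t\one_{\{Y^V(s)=r^-\}}\,a^V_r(s)\,ds\Big).
\end{equation}

\begin{remark}
We use only \eqref{eq:YV} and the law of $X^V$, so the dependence between $X^V$ and the $N_r$ is irrelevant. One may drive $X^V$ by separate Poisson processes, as in the equations of \cite[Section 4.1]{CR}, or let the $N_r$ move $X^V$ too, so that the molecule and the counts jump together.

If $X^V$ explodes, we require \eqref{eq:YV} only before the explosion and set $(Y^V,X^V)=(\Delta,0)$ from then on. This convention is harmless: an exploding path is unbounded, so no explosion occurs in $[0,T]$ when $X^V/V$ stays close to $Z$.
\end{remark}

\section{Results}\label{sec:results}

\subsection{The limit of a single molecule}

For a channel $r=(y\to y',\tau,\tau')$, the candidate limit of $a^V_r$ is
\[
 a_r(t)=p_{y\to y'}(\tau,\tau')\,y_{\sigma(\tau)}\,\frac{\lambda_{y\to y'}(Z(t))}{Z_{\sigma(\tau)}(t)} .
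\]
The following lemma shows in particular that positivity of $Z$, a hypothesis in \cite[Theorems 5.2 and 5.3]{CR}, is automatic.

\begin{lemma}\label{lem:rates}
Under Assumption~\ref{ass:scaling}, all components of $Z$ are positive on $[0,T]$, so each $a_r$ is well defined and continuous. If $X^V/V\to Z$ uniformly on $[0,T]$ for some outcome and along some sequence of volumes, then also $a^V_r\to a_r$ uniformly on $[0,T]$.
\end{lemma}

\begin{proof}
A species $S$ can be decreased only by reactions with $y_S\ge1$. For these, $z_S=0$ implies $\lambda^V_{y\to y'}(\floor{Vz})=0$ for all $V$, and hence $\lambda_{y\to y'}(z)=0$. The Lipschitz property on a cube $[0,M]^d$ containing the trajectory then gives $\dot Z_S\ge-LZ_S$ for some constant $L$. Therefore $Z_S(t)\ge z^*_Se^{-Lt}>0$.

If $X^V/V\to Z$ uniformly, then for large $V$ we have $X^V\ge y$ on $[0,T]$, so
\[
 a^V_r(t)=p_{y\to y'}(\tau,\tau')\,y_{\sigma(\tau)}\,\frac{\lambda^V_{y\to y'}(X^V(t))/V}{X^V_{\sigma(\tau)}(t)/V}.
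\]
The numerator converges uniformly to $\lambda_{y\to y'}(Z(t))$ by Assumption~\ref{ass:scaling}. The denominator converges uniformly to $Z_{\sigma(\tau)}(t)$, which is bounded away from zero.
\end{proof}

Define the limiting molecule, with the same Poisson processes as in \eqref{eq:YV}, by
\begin{equation}\label{eq:Y}
 Y(t)=Y(0)+\sum_{r\in\chan}(r^+-r^-)R_r(t),\qquad R_r(t)=N_r\Big(\int_0^t\one_{\{Y(s)=r^-\}}\,a_r(s)\,ds\Big).
\end{equation}
This is the standard representation of a time-inhomogeneous Markov chain with bounded rates (see \cite[Chapter 1]{AK} or \cite[Section 6.4]{EK}). The counting processes $R_r$ have intensities $\one_{\{Y(t)=r^-\}}a_r(t)$, and almost surely no two of them jump together. In particular, for every Borel set $B\subseteq[0,T]$,
\begin{equation}\label{eq:intensity}
 E\big[\text{number of jumps of $R_r$ in $B$}\big]=\int_BP(Y(s)=r^-)\,a_r(s)\,ds .
\end{equation}
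Let $\Lambda=\max_{t\le T}\max_{\tau\in\track}\sum_{r:\,r^-=\tau}a_r(t)$. Summing \eqref{eq:intensity} over $r$, we get
\begin{equation}\label{eq:window}
 P(Y\text{ jumps in a given interval of length }h)\le\Lambda h .
\end{equation}

The next theorem contains \cite[Theorems 5.2 and 5.3]{CR}. It is proved in Appendix~\ref{sec:proof_single}.

\begin{theorem}\label{thm:single}
Under Assumption~\ref{ass:scaling}, $Y^V$ converges in probability to $Y$ in $D_\track[0,T]$, and
\begin{equation}\label{eq:fixed}
 \lim_{V\to\infty}\sup_{t\le T}P\big(Y^V(t)\ne Y(t)\big)=\lim_{V\to\infty}\sup_{t\le T}E\|Y^V(t)-Y(t)\|=0 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:rate}
A separate estimate, \cite[Theorem A.3]{CR}, bounds the speed of convergence in \eqref{eq:fixed}. Our argument neither uses nor recovers it. For approximating the law of the path of $Y^V$, an explicit bound in total variation is provided by \cite[Theorem 4.4]{DN}.
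\end{remark}

\subsection{Recovering the system from independent molecules}

As in \cite{CR}, we now require that tracked molecules arise only from other tracked molecules.

\begin{assumption}\label{ass:sub}
For every reaction $y\to y'$ and every status $\tau'\ne\Delta$,
\[
 \sum_{\tau\ne\Delta}y_{\sigma(\tau)}\,p_{y\to y'}(\tau,\tau')=y'_{\sigma(\tau')} .
\]
\end{assumption}

Let $\alpha(S)$ be the number of statuses that belong to the species $S$, and let $\pi$ be the projection of $\RR^d$ onto the species with $\alpha(S)\ge1$. Put $g(\tau)=\sigma(\tau)/\alpha(\sigma(\tau))$ for $\tau\ne\Delta$, regarded as a vector in the range of $\pi$, and put $g(\Delta)=0$. Then all coordinates of $g$ lie in $[0,1]$, and
\begin{equation}\label{eq:pi}
 \pi(z)=\sum_{\tau\ne\Delta}z_{\sigma(\tau)}\,g(\tau)\qquad\text{for all }z\in\RR^d.
\end{equation}
For $\tau\ne\Delta$ and $i\ge1$, let $Y^{\tau,i}$ be independent copies of the chain \eqref{eq:Y}, with $Y^{\tau,i}(0)=\tau$. The approximation proposed in \cite{CR} and its error are
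\[
 \tX^V(t)=\sum_{\tau\ne\Delta}\ \sum_{i=1}^{\floor{Vz^*_{\sigma(\tau)}}}g\big(Y^{\tau,i}(t)\big),
 \qquad
 \err^V=\sup_{t\le T}\Big\|\frac{\pi(X^V(t))}{V}-\frac{\tX^V(t)}{V}\Big\| .
\]
The sum involves at most $cV$ molecules, where $c=\sum_{\tau\ne\Delta}z^*_{\sigma(\tau)}$. Its mean is determined by the following identity.

\begin{lemma}\label{lem:mean}
Under Assumptions~\ref{ass:scaling} and~\ref{ass:sub}, for all $\tau'\ne\Delta$ and $t\le T$,
\[
 \sum_{\tau\ne\Delta}z^*_{\sigma(\tau)}\,P\big(Y^{\tau,1}(t)=\tau'\big)=Z_{\sigma(\tau')}(t).
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $\mu_{\tau'}(t)$. Since $\Delta$ is absorbing, Kolmogorov's forward equation reads
\begin{equation}\label{eq:forward}
 \dot\mu_{\tau'}=\sum_{y\to y'\in\Rc}\lambda_{y\to y'}(Z)\Big(\sum_{\tau\ne\Delta}\frac{\mu_\tau}{Z_{\sigma(\tau)}}\,y_{\sigma(\tau)}\,p_{y\to y'}(\tau,\tau')-\frac{\mu_{\tau'}}{Z_{\sigma(\tau')}}\,y_{\sigma(\tau')}\Big).
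\end{equation}
Here the transitions from $\tau'$ to itself are counted both as a gain and as a loss, and so they cancel. Substitute $Z_{\sigma(\tau)}$ for each $\mu_\tau$. By Assumption~\ref{ass:sub} the bracket becomes $y'_{\sigma(\tau')}-y_{\sigma(\tau')}$, so \eqref{eq:forward} turns into \eqref{eq:ode}. Thus $(\mu_\tau)$ and $(Z_{\sigma(\tau)})$ solve the same linear system with continuous coefficients. They have the same initial value, and hence coincide.
\end{proof}

The proof of our second theorem is in Appendix~\ref{sec:proof_aggregate}.

\begin{theorem}\label{thm:aggregate}
Under Assumptions~\ref{ass:scaling} and~\ref{ass:sub}, for all $V\ge1$ and $\varepsilon,\nu>0$,
\begin{equation}\label{eq:bound}
 P\Big(\err^V>\varepsilon+4\nu+\frac{|\track|}{V}\Big)\le p^{V,\varepsilon}+(2d+1)\Big(1+\frac{c\Lambda T}{\nu}\Big)e^{-2\nu^2V/c}.
\end{equation}
In particular, $\err^V\to0$ in probability. If $E\|\pi(X^V(0))\|<\infty$ for every $V$, then $E[\err^V]\to0$ if and only if the family $\{\pi(X^V(0))/V\}_{V\ge1}$ is uniformly integrable.
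\end{theorem}

For deterministic initial states, $p^{V,\varepsilon}$ is exponentially small in $V$ by \cite[Theorem 4.2]{DN}. The right-hand side of \eqref{eq:bound} is then of order $e^{-CV}$ for some $C>0$, whereas \cite[Theorem A.4]{CR} gives the order $e^{-C\sqrt V}$.

\begin{remark}\label{rem:UI}
In \cite[Theorem 5.5]{CR}, the conclusion $E[\err^V]\to0$ is stated assuming only that each $\pi(X^V(0))$ has finite mean. This is not enough. In Example~\ref{ex:SIS}, let $X^V(0)=\floor{Vz^*}$ with probability $1-1/V$, and add $V^2$ susceptible individuals otherwise. All those hypotheses hold, yet the error at time $0$ alone gives $E[\err^V]\ge1$ for every $V$. Theorem~\ref{thm:aggregate} proves the conclusion in every case in which it is true.
\end{remark}

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:single}}\label{sec:proof_single}

Apply \eqref{eq:intensity} with $B=[0,T]$, $B=\{T\}$ and $B=\{t:a_r(t)=0\}$. It follows that, almost surely, $Y$ has finitely many jumps, each caused by a single channel, and that their times $t_k$ and channels $r_k$ satisfy
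\begin{equation}\label{eq:generic}
 0<t_1<\dots<t_n<T,\qquad a_{r_k}(t_k)>0\quad\text{for }k=1,\dots,n .
\end{equation}
Fix such an outcome. The next lemma is deterministic.

Let $b=(b_r)_{r\in\chan}$ be non-negative bounded measurable functions on $[0,T]$, and let $w$ be a step path. The \emph{clock} of the channel $r$ is
\[
 C_r[b,w](t)=\int_0^t\one_{\{w(s)=r^-\}}\,b_r(s)\,ds .
\]
We say that $w$ is \emph{driven by} $b$ if
\begin{equation}\label{eq:driven}
 w(t)=Y(0)+\sum_{r\in\chan}(r^+-r^-)\,N_r\big(C_r[b,w](t)\big)\qquad\text{for all }t\le T .
\end{equation}
Thus $Y$ is driven by $a$, and $Y^V$ by $a^V$. At most one step path is driven by a given $b$. Indeed, two distinct step paths have a first time at which they differ. At that time their clocks still agree, so they cannot both satisfy \eqref{eq:driven}.

For $u=(u_1,\dots,u_n)$ with $0<u_1<\dots<u_n<T$, let $w_u$ be the path that starts at $Y(0)$ and jumps from $r_k^-$ to $r_k^+$ at time $u_k$, for $k=1,\dots,n$. In particular, $Y=w_{(t_1,\dots,t_n)}$.

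\begin{lemma}\label{lem:path}
Suppose that $b^V_r\to a_r$ uniformly on $[0,T]$ for every channel $r$. Then there are times $u^V_k\to t_k$ such that $w_{u^V}$ is driven by $b^V$ for all large $V$.
\end{lemma}

\begin{proof}
Let $\xi_k=C_{r_k}[a,Y](t_k)$ be the jump point of $N_{r_k}$ that triggers the $k$th jump of $Y$. We first choose the times so that the same points trigger the jumps of $w_{u^V}$, and then check that no other point is reached.

\emph{Choice of the times.} With $u_0=0$, we want to solve
\begin{equation}\label{eq:triangular}
 C_{r_k}[b^V,w_u](u_k)=\sum_{j\le k:\ r_j^-=r_k^-}\ \int_{u_{j-1}}^{u_j}b^V_{r_k}(s)\,ds=\xi_k,\qquad k=1,\dots,n .
\end{equation}
The $k$th equation involves only $u_1,\dots,u_k$, and $u_k$ appears in it only as the upper limit of the last integral. By \eqref{eq:generic}, there are disjoint compact intervals $I_k\subset(0,T)$, centered at the $t_k$, such that $a_{r_k}>0$ on $I_k$. For large $V$, also $b^V_{r_k}>0$ on $I_k$.

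Suppose that $u^V_j\to t_j$ have been chosen for $j<k$. Insert them in the sum in \eqref{eq:triangular}, and call the result $F^V(u_k)$. For large $V$, the function $F^V$ is continuous and strictly increasing on $I_k$. It converges there to
\[
 F(v)=\xi_k+\int_{t_k}^va_{r_k}(s)\,ds .
\]
Hence, for each small $h>0$, we have $F^V(t_k-h)<\xi_k<F^V(t_k+h)$ when $V$ is large. By the intermediate value theorem, $F^V=\xi_k$ has a unique root $u^V_k\in I_k$ for large $V$, and $u^V_k\to t_k$.

\emph{Verification.} Fix a channel $r$ and write $C^V_r=C_r[b^V,w_{u^V}]$. The points $\xi_k$ with $r_k=r$ are exactly the jump points of $N_r$ in $[0,C_r[a,Y](T)]$, and $N_r$ has no further jump in a slightly longer interval. Since $b^V\to a$ uniformly and $u^V_k\to t_k$, we have $C^V_r(T)\to C_r[a,Y](T)$. So for large $V$ the clock $C^V_r$ reaches no other jump point of $N_r$.

If $r_k=r$, then the non-decreasing function $C^V_r$ equals $\xi_k$ at $u^V_k$. It is strictly increasing just before $u^V_k$, where $w_{u^V}=r^-$ and $b^V_r>0$. Thus $C^V_r(t)\ge\xi_k$ if and only if $t\ge u^V_k$, and we conclude that
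\[
 N_r\big(C^V_r(t)\big)=\#\{k:\ r_k=r,\ u^V_k\le t\}\qquad\text{for all }t\le T.
\]
Multiplying by $r^+-r^-$ and summing over $r$ gives \eqref{eq:driven} for $w_{u^V}$ and $b^V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Theorem~\ref{thm:kurtz}, every sequence of volumes tending to infinity has a subsequence along which $X^V/V\to Z$ uniformly, almost surely. Along it, Lemma~\ref{lem:rates} allows us to apply Lemma~\ref{lem:path} with $b^V=a^V$. By uniqueness, $Y^V=w_{u^V}$ for large $V$. The piecewise linear time change that sends each $u^V_k$ to $t_k$ then shows that
\[
 \rho(Y^V,Y)\le\sum_{k=1}^n|u^V_k-t_k|\longrightarrow0\qquad\text{almost surely.}
\]
Since the original sequence was arbitrary, $\rho(Y^V,Y)\to0$ in probability.

Now let $0<h<1$. Distinct statuses are at distance $1$, so $\rho(Y^V,Y)<h$ implies that $Y^V=Y\circ\phi$ for a time change with $\sup_t|\phi(t)-t|<h$. In that case $Y^V(t)=Y(t)$ unless $Y$ jumps in $[t-h,t+h]$. By \eqref{eq:window}, for every $t\le T$,
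\[
 E\|Y^V(t)-Y(t)\|=P\big(Y^V(t)\ne Y(t)\big)\le P\big(\rho(Y^V,Y)\ge h\big)+2\Lambda h .
\]
The right-hand side does not depend on $t$. Letting $V\to\infty$ and then $h\to0$ proves \eqref{eq:fixed}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:aggregate}}\label{sec:proof_aggregate}

We use Hoeffding's inequality \cite{Hoeffding}: if $W$ is a sum of at most $m$ independent random variables with values in $[0,1]$, and $x>0$, then $P(W-E[W]>x)$ and $P(W-E[W]<-x)$ are each at most $e^{-2x^2/m}$.

\begin{proof}[Proof of Theorem~\ref{thm:aggregate}]
By Lemma~\ref{lem:mean} and \eqref{eq:pi}, we have $\sum_{\tau\ne\Delta}z^*_{\sigma(\tau)}E[g(Y^{\tau,1}(t))]=\pi(Z(t))$. Rounding the initial numbers removes less than one molecule per status, so
\begin{equation}\label{eq:meanerror}
 \big\|E[\tX^V(t)]-V\pi(Z(t))\big\|\le|\track|\qquad\text{for all }t\le T .
\end{equation}

Divide $[0,T]$ into $\ell=\floor{c\Lambda T/\nu}+1$ intervals $[s_{j-1},s_j]$ of equal length. Let $B_j$ be the number of molecules in $\tX^V$ that jump in the $j$th interval. By \eqref{eq:window}, $E[B_j]\le cV\Lambda T/\ell\le\nu V$. Apply Hoeffding's inequality, with $m=cV$ and $x=\nu V$, to $B_j$ and to each coordinate of $\tX^V(s_{j-1})$. Outside an event of probability at most $(2d+1)\ell e^{-2\nu^2V/c}$, we get
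\[
 B_j\le2\nu V\quad\text{and}\quad\big\|\tX^V(s_{j-1})-E[\tX^V(s_{j-1})]\big\|\le\nu V\qquad\text{for all }j .
\]
During the $j$th interval, $\tX^V$ stays within $B_j$ of its value at $s_{j-1}$, and hence its mean moves by at most $E[B_j]$. So, outside the same event,
\[
 \sup_{t\le T}\big\|\tX^V(t)-E[\tX^V(t)]\big\|\le4\nu V .
\]
Together with \eqref{eq:meanerror} and the definition of $p^{V,\varepsilon}$, this proves \eqref{eq:bound}. Theorem~\ref{thm:kurtz} then gives $\err^V\to0$ in probability.

It remains to consider the mean. Put $H(x)=\sum_{\tau\ne\Delta}x_{\sigma(\tau)}$. Summing Assumption~\ref{ass:sub} over $\tau'$ gives $H(y')\le H(y)$ for every reaction. Therefore
\[
 \|\pi(X^V(t))\|\le H(X^V(t))\le H(X^V(0))\le|\track|\,\|\pi(X^V(0))\| .
\]
Since also $\|\tX^V(t)\|\le cV$, we obtain
\[
 \frac{\|\pi(X^V(0))\|}{V}-c\ \le\ \err^V\ \le\ |\track|\,\frac{\|\pi(X^V(0))\|}{V}+c .
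\]
Thus the $\err^V$ are integrable, and they are uniformly integrable exactly when the $\pi(X^V(0))/V$ are. A sequence of integrable random variables that tends to $0$ in probability tends to $0$ in $L^1$ if and only if it is uniformly integrable. This finishes the proof.
\end{proof}

\end{document}
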